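\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\bn{\operatorname{BN}}
\newcommand\vv{\mathsf v}
\newcommand\ww{\mathsf w}
\newcommand\al{\alpha}
\renewcommand\labelenumi{(\alph{enumi})}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Non-emptiness of Brill--Noether loci on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest number of independent global sections of a semistable sheaf on $\PP^2$ with given Chern character, whenever the slope is at least $3$ and avoids an explicit family of intervals. These intervals cover at most $\frac{3}{n+3}$ of $[n,n+1]$. In each rank, this decides which Brill--Noether loci are non-empty for all but finitely many first Chern classes. Inside each excluded interval we prove a sharp bound along an infinite sequence of slopes.
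\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the existence problem in higher rank Brill--Noether theory on the complex projective plane: how many sections can a semistable sheaf with given invariants have? The cohomology of a general stable sheaf was computed in \cite{GH}, and the loci where it jumps were studied in \cite{CMR,GLL,CHR,Red}. The closest earlier result is due to Coskun, Huizenga and Raha \cite{CHR}. They bound $h^0$ in terms of the rank and the slope, and describe the Brill--Noether loci close to their bound. It is attained only by twists of Steiner bundles, so only when the fractional part of the slope exceeds $\frac{\sqrt5-1}{2}$ or is one of $0,\frac12,\frac35,\frac8{13},\dots$. We solve the problem, for all ranks and second Chern classes, on a set of slopes of density one.

Record the class of a sheaf by its rank, degree and Euler characteristic, $\vv=(r,d,\chi)\in\Z^3$, and let $\mu(\vv)=d/r$. (Semi)stability always means Gieseker (semi)stability of torsion-free sheaves. If the moduli space $M(\vv)$ of semistable sheaves is non-empty, we put
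\[
h(\vv)\coloneqq\max\{h^0(E)\colon E\text{ semistable of class }\vv\}.
\]
Thus the Brill--Noether locus $\bn^k(\vv)\subset M(\vv)$, whose points are represented by semistable sheaves with $h^0\ge k$, is non-empty exactly when $k\le h(\vv)$.

Write $\ww\preceq\vv$ if the pair $(\mu,\chi/r)$ of $\ww$ is lexicographically at most that of $\vv$. This is the order of reduced Hilbert polynomials. We call $\ww$ \emph{admissible for} $\vv$ if it is the class of a stable sheaf, $\mu(\ww)\ge0$ and $\ww\preceq\vv$. Set
\begin{equation}\label{chiplus}
\chi^+(\vv)\coloneqq\max\Big\{\sum_i\chi(\ww_i)\colon\ \ww_1,\dots,\ww_m\text{ admissible for }\vv,\quad \sum_i r(\ww_i)\le r\Big\}.
\end{equation}
There are finitely many choices of ranks and degrees. For each of them, the largest Euler characteristics are given by the theorem of Dr\'ezet and Le Potier, recalled in Section \ref{sec.review}.

Let $E_\al$ be an exceptional bundle of slope $\al\ge3$ and rank $r_\al$. For each integer $s\ge0$ define
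\begin{equation}\label{slopes}
R_{\al,s}\coloneqq r_\al\,\chi(E_\al(s))-1,\qquad \mu_{\al,s}\coloneqq\al+\frac{\al+s}{R_{\al,s}}.
\end{equation}
The numbers $\mu_{\al,s}$ decrease to $\al$. We denote the open interval $(\al,\mu_{\al,0})$ by $J_\al$. For an integer $n$, for instance, $J_n=\big(n,n+\frac2{n+3}\big)$.

\begin{Thm}\label{thm.main}
Suppose that $M(\vv)\ne\emptyset$, that $\mu(\vv)\ge3$, and that $\mu(\vv)$ lies in no $J_\al$. Then
\[
\bn^k(\vv)\neq\emptyset\quad\Longleftrightarrow\quad k\le\chi^+(\vv).
\]
\end{Thm}

\begin{Cor}\label{cor}
The criterion holds for every $\vv$ of rank $r$ with $M(\vv)\neq\emptyset$ and $\mu(\vv)\ge\max\{3,2r-3\}$. For each integer $n\ge3$, the intervals $J_\al$ meet $[n,n+1]$ in a set of measure at most $\frac3{n+3}$.
\end{Cor}

Sheaves of slope $\mu\le0$ cause no difficulty, as the only semistable ones with a section are the trivial bundles. So in each rank only finitely many values of $c_1$ are left. As an example, if $\vv=(5,5n+2,\chi)$ with $n\ge3$ and $M(\vv)\ne\emptyset$, then
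\[
h(\vv)=\max\Big\{\chi,\ 5\tbinom{n+2}2+n\Big\}.
\]
The second term comes from two copies of $\cO(n)$ and one stable class of rank $3$ and degree $3n+1$.

To see what happens inside $J_\al$, we let the rank vary and consider the non-decreasing function
\[
\Lambda(x)\coloneqq\sup\big\{h^0(E)/r(E)\colon E\text{ semistable},\ \mu(E)\le x\big\}.
\]
Let $P(x)=\frac12(x+1)(x+2)$, let $\delta$ be the Dr\'ezet--Le Potier function \eqref{delta}, and put $\lambda_\al\coloneqq\chi(E_\al)/r_\al$.

\begin{Thm}\label{thm.function}
\leavevmode
\begin{enumerate}
\item If $x\ge3$ is not an exceptional slope and lies in no $J_\al$, then $\Lambda(x)=P(x)-\delta(x)$.
\item If $\al\ge3$ is an exceptional slope, then $\Lambda(\al)=\lambda_\al$ and
\[
\Lambda(\mu_{\al,s})=\lambda_\al\Big(1+\frac1{R_{\al,s}}\Big)\qquad\text{for all }s\ge1.
\]
\end{enumerate}
\end{Thm}

By monotonicity, this determines $\Lambda$ on all of $J_\al$ with an error less than $2/(r_\al^2\al)$. It also shows that the criterion of Theorem \ref{thm.main} fails at infinitely many slopes in every $J_\al$; see Remark \ref{rem.gaps}.

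\subsection*{Proof ideas}
Let $E$ be semistable of class $\vv$, and let $K$ be the kernel of the evaluation map $H^0(E)\otimes\cO\to E$. The argument has four parts.
\begin{enumerate}
\item For each step $N$ of the Harder--Narasimhan filtration of $K$, the stable factors of $(H^0(E)\otimes\cO)/N$ are admissible for $\vv$. Hence any linear inequality satisfied by admissible classes restricts every vertex of the Harder--Narasimhan polygon of $K$.
\item If the subsheaf generated by $H^0(E)$ has non-zero $H^1$, the polygon has an edge of slope at most $-3$. Outside the intervals $J_\al$, such an edge forces $h^0(E)<\chi^+(\vv)$. If $H^1$ vanishes, then $h^0(E)$ is one of the sums in \eqref{chiplus}.
\item The degree of an optimal collection in \eqref{chiplus} is at least $d-2$. We supply the missing degree by an extension along a line or a conic, and show that the result deforms to a semistable sheaf with at least $\chi^+(\vv)$ sections.
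\item Inside $J_\al$ we apply (a) to the line joining the classes of $\cO(-s)$ and $E_\al$. The resulting bound is attained by the cokernel of a map from $\cO(-s)$ to a sum of copies of $E_\al$.
\end{enumerate}
The idea of bounding $h^0$ by confining a Harder--Narasimhan polygon is due to Feyzbakhsh \cite{Fey}, and was applied to plane curves by Feyzbakhsh and Li \cite{FL}. They use the polygon of the sheaf itself, for a Bridgeland stability condition. Comparing subsheaves of $K$ with subsheaves of $E$ goes back, on curves, to \cite{PR,But}. Part (c) adapts the deformation method of \cite{DLP}.

\subsection*{Outlook}
The existence problem is not solved here in two ranges. We do not determine $h(\vv)$ for $0<\mu(\vv)<3$. For $\mu(\vv)\in J_\al$ we have the upper bound of Proposition \ref{prop.gap} and the values in Theorem \ref{thm.function}(b), but no formula for every class. Such a formula will have to account for globally generated sheaves with $H^1\neq0$.

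\subsection*{Plan}
Section \ref{sec.review} collects the facts we need about stable sheaves on $\PP^2$. The theorems are proved in Section \ref{sec.evaluation}. They rely on some inequalities for stable classes, which are verified in Section \ref{sec.location}.

\section{Review: stable sheaves on the projective plane}\label{sec.review}

General references are \cite{LP,HL}. The discriminant of a class $\ww$ of positive rank is defined by $\chi(\ww)=r(\ww)\big(P(\mu(\ww))-\Delta(\ww)\big)$. Riemann--Roch reads
\[
\chi(\ww,\ww')=r(\ww)r(\ww')\big(P(\mu(\ww')-\mu(\ww))-\Delta(\ww)-\Delta(\ww')\big).
\]
Slope-semistable sheaves satisfy the Bogomolov inequality $\Delta\ge0$. If $A$ and $A'$ are slope-semistable, then
\begin{equation}\label{euler}
\mu(A')<\mu(A)<\mu(A')+3\quad\Longrightarrow\quad\chi(A,A')\le0,
\end{equation}
because $\Hom(A,A')$ and $\Ext^2(A,A')=\Hom(A',A(-3))^*$ both vanish.

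We write $\mu^+(A)$ and $\mu^-(A)$ for the largest and smallest Harder--Narasimhan slopes of a torsion-free sheaf $A$. Its \emph{stable factors} are the Jordan--H\"older factors of its Gieseker Harder--Narasimhan factors. They decrease for $\preceq$; the first is a subsheaf of $A$ and the last is a quotient. A class is \emph{stable} if it is the class of a stable sheaf.

An \emph{exceptional bundle} is a stable bundle without self-extensions. It is determined by its slope $\al$, and it is the only stable sheaf in its class. Its rank $r_\al$ is the denominator of $\al$, and its discriminant is $\Delta_\al=\frac12(1-r_\al^{-2})$. The set of exceptional slopes contains $\Z$ and is invariant under integer translations. For real $x$, define
\begin{equation}\label{delta}
\delta(x)\coloneqq\sup_{|x-\al|<3}\big(P(-|x-\al|)-\Delta_\al\big),\qquad f(x)\coloneqq P(x)-\delta(x).
\end{equation}
Let $x_\al$ be the smaller root of $x(3-x)=r_\al^{-2}$, and let $I_\al\coloneqq(\al-x_\al,\al+x_\al)$.

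\begin{Thm}[\cite{DLP,Dre}]\label{thm.dlp}
A class $(r,d,\chi)\in\Z^3$ with $r>0$ is stable if and only if it is the class of an exceptional bundle or $\chi\le rf(d/r)$. The intervals $I_\al$ are pairwise disjoint and contain all rational numbers. On $I_\al$ one has $\delta(x)=P(-|x-\al|)-\Delta_\al$.
\end{Thm}

Since $P(-y)=P(y-3)$, only the slopes with $|x-\al|\le\frac32$ matter in \eqref{delta}. Hence $\delta$ is Lipschitz with constant $\frac32$, and $\frac12\le\delta\le1$. It follows that
\begin{equation}\label{lipschitz}
0\le f(x')-f(x)\le(x'-x)(x'+3)\qquad\text{for }0\le x\le x'.
\end{equation}
Expanding the formula for $\delta$ on $I_\al$ gives
\begin{equation}\label{linear}
f(x)=\lambda_\al-r_\al^{-2}+(\al+3)(x-\al)\qquad\text{for }\al\le x<\al+x_\al.
\end{equation}

A torsion-free sheaf $E$ is \emph{prioritary} if $\Ext^2(E,E(-1))=0$. By Serre duality this holds when $\mu^+(E)-\mu^-(E)<2$, and in particular when $E$ is semistable. We say that $E$ is \emph{balanced} along a line if it is locally free there and the degrees in its splitting type differ by at most one.

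\begin{Thm}[\cite{HiL}]\label{thm.prioritary}
The stack of prioritary sheaves of a given class on $\PP^2$ is smooth and irreducible whenever it is non-empty. Its general member is balanced along any fixed line.
\end{Thm}

\section{The evaluation map}\label{sec.evaluation}

We represent a class of positive rank by the point $\Pi(\ww)\coloneqq\big(\mu(\ww),\chi(\ww)/r(\ww)\big)$. To an affine function $\ell(x)=p+qx$ we attach the additive function
\[
\Phi_\ell(\ww)\coloneqq\chi(\ww)-p\,r(\ww)-q\,d(\ww).
\]
Thus $\Phi_\ell(\ww)\le0$ means that $\Pi(\ww)$ lies on or below the graph of $\ell$. Let $\ell_{\al,s}$ be the affine function whose graph joins $\Pi(\cO(-s))=(-s,P(-s))$ to $\Pi(E_\al)=(\al,\lambda_\al)$, and let $\Phi_{\al,s}$ be the corresponding additive function. In particular,
\[
\ell_{\al,0}(x)=1+\gamma_\al x,\qquad\text{where }\ \gamma_\al\coloneqq\frac{\lambda_\al-1}{\al}=\frac{\al+3}2-\frac{\Delta_\al}{\al}>1 .
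\]
For $x\ge3$ we also put
\[
\gamma(x)\coloneqq\frac{f(x)-1}{x}=\frac{x+3}2-\frac{\delta(x)}x\ \ge\ \frac83 .
\]

\begin{Prop}\label{prop.location}
Let $\al\ge3$ be an exceptional slope and $s\ge0$ an integer.
\begin{enumerate}
\item The numbers $\mu_{\al,s}$ lie in $I_\al$ and decrease to $\al$. They satisfy
\[
\ell_{\al,s}(\mu_{\al,s})=f(\mu_{\al,s})\qquad\text{and}\qquad\mu_{\al,0}-\al\le\frac2{r_\al^2(\al+3)} .
\]
\item Every stable class $\ww$ with $-s\le\mu(\ww)\le\mu_{\al,s}$ satisfies $\Phi_{\al,s}(\ww)\le0$. The inequality is strict if $\al\le\mu(\ww)<\mu_{\al,s}$ and $\ww\ne[E_\al]$.
\item Suppose $x\ge3$ lies in none of the intervals $J_\beta$. Let $\ww$ be a stable class with $0\le\mu(\ww)\le x$ which is not the class of an exceptional bundle of slope $x$. Then $\chi(\ww)\le r(\ww)+\gamma(x)d(\ww)$.
\end{enumerate}
\end{Prop}

The proof is a direct computation, given in Section \ref{sec.location}.

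Let $E$ be a semistable sheaf of class $\vv=(r,d,\chi)$ with $d>0$ and $V\coloneqq H^0(E)\ne0$. The image $F\subset E$ of the evaluation map sits in an exact sequence
\begin{equation}\label{evaluation}
0\to K\to V\otimes\cO\to F\to0 .
\end{equation}
We have $r(F)\le r$ and $d(F)\le d$. Moreover
\begin{equation}\label{cohomology}
H^0(K)=0,\qquad H^0(F)=V,\qquad H^1(F)\cong H^2(K),\qquad H^2(F)=0 .
\end{equation}
By a \emph{step} of $K$ we mean a term of its Harder--Narasimhan filtration for slope stability, including $0$ and $K$.

\begin{Lem}\label{lem.steps}
If $N$ is a step of $K$, then $F_N\coloneqq(V\otimes\cO)/N$ is torsion-free and its stable factors are admissible for $\vv$.
\end{Lem}

\begin{proof}
The sheaf $F_N$ is an extension of $F$ by $K/N$, so it is torsion-free. Its last stable factor is globally generated, and so has slope at least $0$. Let $A\subset F_N$ be its first stable factor. If the composite $A\to F\subset E$ is non-zero, then $[A]\preceq\vv$ by semistability. Otherwise $A\subset K/N$. As $K\subset V\otimes\cO$, this gives $\mu(A)\le\mu^+(K/N)\le\mu^+(K)\le0<\mu(\vv)$.
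\end{proof}

\begin{Prop}\label{prop.clifford}
Let $\gamma\ge1$, and assume that $\chi(\ww)\le r(\ww)+\gamma d(\ww)$ for every class $\ww$ admissible for $\vv$. Then
\begin{enumerate}
\item $\mu^+(K)\le-1/\gamma$ if $K\neq0$;
\item $h^0(E)\le r+\gamma d$;
\item $h^0(E)\le r+1+\gamma(d-3)$ if $H^1(F)\ne0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $N$ be a step all of whose Harder--Narasimhan slopes exceed $-3$. Then $H^0(N)=0$ by \eqref{cohomology}, and $H^2(N)=\Hom(N,\cO(-3))^*=0$. So $\chi(N)\le0$. The additive function $\chi-r-\gamma d$ vanishes on $\cO$ and is non-positive on $F_N$ by Lemma \ref{lem.steps}. It is therefore non-negative on $N$, and
\begin{equation}\label{step}
r(N)+\gamma d(N)\le\chi(N)\le0 .
\end{equation}
If $\mu^+(K)>-3$, we apply \eqref{step} to the first non-zero step and get (a). If $\mu^+(K)\le-3$, then (a) is clear.

Now take the largest step $N$ of this kind, and let $a=r(K/N)$. We have $d(K/N)\le-3a$, so \eqref{evaluation} and \eqref{step} give
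\[
h^0(E)-r(F)-\gamma d(F)=r(K)+\gamma d(K)\le a(1-3\gamma).
\]
This proves (b). If $H^1(F)\ne0$, then $H^2(K)\ne0$. Thus $K\neq N$ and $a\ge1$, which proves (c).
\end{proof}

\subsection*{Extensions along lines and conics}
The next result constructs the sheaves needed for Theorem \ref{thm.main}. It does not require the slope to avoid the intervals $J_\al$.

\begin{Prop}\label{prop.existence}
Let $\vv=(r,d,\chi)$ have slope $\mu\ge3$, and suppose $M(\vv)\ne\emptyset$. Let $\ww_1,\dots,\ww_m$ be admissible for $\vv$, with
\[
\sum_i\ww_i=(r,\,d-c,\,k),\qquad c\in\{1,2\}.
\]
Then $h(\vv)\ge k$.
\end{Prop}

\begin{proof}
Semistable sheaves of class $\vv$ have $H^2=0$, so we may assume $k>\chi$. If $r=1$, then $k\le P(d-1)$, and we take $I_Z(d)$ with $Z$ contained in a line. Assume from now on that $r\ge2$.

\smallskip
\textbf{Step 1.} We construct a prioritary sheaf of class $\vv$ containing a sum of stable sheaves of classes $\ww_i$. Put $n=\lfloor\mu\rfloor$. The terms of
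\[
\sum_i r(\ww_i)\big(\mu-\mu(\ww_i)\big)=c
\]
are non-negative, so $1\le\mu-2\le\mu(\ww_i)\le\mu$. Fix a line $L$. By Theorem \ref{thm.prioritary} there are stable sheaves of classes $\ww_i$ which are balanced along $L$. Let $F_0$ be their direct sum, and write $F_0|_L=\bigoplus_j\cO_L(a_j)$. Then
\begin{equation}\label{splitting}
1\le a_j\le n+1\qquad\text{and}\qquad\sum_j\max\{n-a_j,0\}\le c .
\end{equation}
Indeed, the $i$-th summand contributes $r(\ww_i)\max\{n-\mu(\ww_i),0\}$ to the last sum.

Let $C\cong\PP^1$ be a general curve of degree $c$. It meets $L$ transversally, and $F_0$ is locally free along it. Also $H^1(F_0|_C)=0$ by semicontinuity, since \eqref{splitting} gives this vanishing on the curve $cL$. Let $Q$ be the line bundle on $C$ with $\chi(Q)=\chi-k<0$, so that $\deg Q\le-2$. We have
\[
\Ext^1_{\PP^2}(Q,F_0)=H^0\big(C,\ F_0|_C\otimes Q^{-1}\otimes\cO_C(C)\big),
\]
and the bundle on the right is a sum of $r\ge2$ line bundles of degree at least $2$. A general section therefore vanishes nowhere and takes general values at the $c$ points of $C\cap L$. It defines an extension
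\[
0\to F_0\to E_0\xrightarrow{\ q_0\ }Q\to0
\]
in which $E_0$ has class $\vv$, is torsion-free, and is locally free along $C\cup L$.

The bundle $E_0|_L$ is obtained from $F_0|_L$ by $c$ general positive elementary modifications at distinct points. Each raises a smallest $a_j$ by one. By \eqref{splitting}, the resulting degrees are all at least $n$. None exceeds $n+1$, because their sum is $d<r(n+1)$. So $E_0$ is balanced along $L$.

A torsion-free sheaf $E$ of class $\vv$ which is balanced along $L$ is also balanced along a general line. Hence
\begin{equation}\label{spread}
\lfloor\mu\rfloor\le\mu^-(E)\le\mu^+(E)\le\lceil\mu\rceil<\mu+1 ,
\end{equation}
and $E$ is prioritary. This applies to $E_0$.

\smallskip
\textbf{Step 2.} We deform the pair $(E_0,q_0)$. Consider pairs $(E,q)$, where $E$ is torsion-free of class $\vv$ and $q\colon E\to Q$ is a surjection with kernel $F'$, such that
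\begin{itemize}
\item $E$ is locally free along $C$ and balanced along $L$;
\item every non-zero subsheaf of $F'$ has class $\preceq\vv$.
\end{itemize}
These conditions hold for $(E_0,q_0)$. They are open in families, the second by the argument for openness of semistability \cite[Proposition 2.3.1]{HL}. For such a pair, a torsion-free quotient of $F'$ of rank $r'$ has degree at least $\mu r'-c$. Thus
\begin{equation}\label{minslope}
\mu^-(F')\ge\mu-2 .
\end{equation}
In particular $H^2(F')=0$, and $h^0(E)\ge\chi(F')=k$. It remains to find such a pair with $E$ semistable.

Let $B$ be a smooth chart of the stack of prioritary sheaves around $E_0$, with universal family $\mathcal E$. Its Kodaira--Spencer maps $T_bB\to\Ext^1(\mathcal E_b,\mathcal E_b)$ are surjective. After shrinking $B$, the sheaves $\mathcal E_b$ are locally free along $C$, and the groups $\Ext^i(\mathcal E_b,Q)$ are computed by a two-term complex $\mathcal K^0\to\mathcal K^1$ of vector bundles on $B$. The pairs $(b,q)$ satisfying the conditions above form an open subscheme $H$ of the zero scheme of the induced section of $\mathcal K^1$ on the total space of $\mathcal K^0$.

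At any point of $H$, \eqref{spread} and \eqref{minslope} give $\Ext^2(E,F')=\Hom(F',E(-3))^*=0$. So there is an exact sequence
\[
\Ext^1(E,F')\to\Ext^1(E,E)\xrightarrow{\ q_*\ }\Ext^1(E,Q)\to0 .
\]
Surjectivity of $q_*$ means that the section defining $H$ has surjective derivative. Hence $H$ is smooth. Furthermore, the image of its tangent space in $\Ext^1(E,E)$ is $\ker q_*$, which is the image of $\Ext^1(E,F')$.

\smallskip
\textbf{Step 3.} Suppose that no sheaf parametrised by $H$ is semistable. Over a non-empty open subset of $H$ there is a relative Harder--Narasimhan filtration \cite[Theorem 2.3.2]{HL}. Choose a point $(b,q)$ in this subset. Let $G$ be the maximal destabilising subsheaf of $E=\mathcal E_b$, and let $T=E/G$. Since $G$ extends in every direction tangent to $H$, the composite
\begin{equation}\label{zero}
\Ext^1(E,F')\to\Ext^1(E,E)\to\Ext^1(G,T)
\end{equation}
is zero. We show that it is also surjective.

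We have $[G]\succ\vv$, so $G\not\subset F'$. Let $G'=G\cap F'$ and $T'=F'/G'\subset T$. Then $T/T'\cong Q/q(G)$ has finite length and is supported on $C$. The map \eqref{zero} equals the composite
\[
\Ext^1(E,F')\to\Ext^1(G,F')\to\Ext^1(G,T')\to\Ext^1(G,T).
\]
The cokernels of these three maps embed, respectively, in
\[
\Ext^2(T,F'),\qquad\Ext^2(G,G'),\qquad\Ext^1(G,T/T').
\]
The first group is dual to $\Hom(F',T(-3))$, which vanishes by \eqref{spread} and \eqref{minslope}. The second is dual to $\Hom(G',G(-3))$. Now $G(-c)\subset G'$ with torsion quotient, so this space embeds in $\Hom(G(-c),G(-3))$. It vanishes because $G$ is semistable and $c<3$. Finally, $G$ is saturated in $E$, and so is locally free along $C$. Thus the third group vanishes too.

We conclude that $\Ext^1(G,T)=0$. This group contains the obstructions to deforming the quotient $E\to T$ together with $E$. So the relative Quot scheme of $\mathcal E$ is smooth over $B$ at this quotient, and every sheaf in a neighbourhood of $b$ in $B$ has a subsheaf of class $[G]$. None of these sheaves is semistable. This contradicts Theorem \ref{thm.prioritary}, since the semistable sheaves form a non-empty open substack of an irreducible stack.
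\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $\vv=(r,d,\chi)$ and $\mu=d/r$. We have to show that $h(\vv)=\chi^+(\vv)$.

Suppose first that $\vv$ is a multiple of an exceptional class $[E_\al]$. By Proposition \ref{prop.location}(b) with $s=0$, Proposition \ref{prop.clifford} applies with $\gamma=\gamma_\al$. Both $h(\vv)$ and $\chi^+(\vv)$ then lie between $\chi$ and $r+\gamma_\al d=\chi$.

In all other cases, Theorem \ref{thm.dlp} applied to Jordan--H\"older factors gives $\chi\le rf(\mu)$. So no exceptional class of slope $\mu$ is admissible for $\vv$. By Proposition \ref{prop.location}(c), the hypothesis of Proposition \ref{prop.clifford} holds with $\gamma=\gamma(\mu)$. Since $\mu\ge3$ and $\delta\le1$, we have
\[
3\gamma-1\ge\tfrac32(\mu+3)-2\ge\mu+4 .
\]
The class $\big(r,d-1,\lfloor rf(\mu-\frac1r)\rfloor\big)$ is stable by Theorem \ref{thm.dlp}, so it is admissible for $\vv$. Using \eqref{lipschitz} and the identity $rf(\mu)=r+\gamma d$, we obtain
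\begin{equation}\label{threshold}
\chi^+(\vv)>rf\big(\mu-\tfrac1r\big)-1\ \ge\ rf(\mu)-\mu-4\ \ge\ r+1+\gamma(d-3).
\end{equation}

Let $E$ be semistable of class $\vv$ with $h^0(E)\ge\chi^+(\vv)$. By \eqref{threshold} and Proposition \ref{prop.clifford}(c), the sheaf $F$ in \eqref{evaluation} has $H^1(F)=0$. Hence $h^0(E)=\chi(F)$. Lemma \ref{lem.steps} with $N=K$ shows that $\chi(F)$ is one of the sums in \eqref{chiplus}. This proves $h(\vv)\le\chi^+(\vv)$.

Conversely, take a collection $\ww_i$ attaining the maximum in \eqref{chiplus}, of total rank $r'\le r$ and total degree $d'\le\mu r'$. We have $\chi^+(\vv)\le r'+\gamma d'$, so \eqref{threshold} forces $d'\ge d-2$. As $\mu\ge3$, it follows that $r'=r$. If $d'=d$, then every $\ww_i$ has slope $\mu$, and $\ww_i\preceq\vv$ gives $\chi^+(\vv)\le\chi\le h(\vv)$. If $d'<d$, then $\chi^+(\vv)\le h(\vv)$ by Proposition \ref{prop.existence}.
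\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $J_\al\subset I_\al$, and $I_\al$ contains no exceptional slope other than $\al$. So all points of $J_\al$ have integer part $\lfloor\al\rfloor$. If $\mu=d/r$ lies in $J_\al$, then
\[
\frac1{rr_\al}\le\mu-\al<\frac2{r_\al^2(\al+3)} .
\]
Hence $\lfloor\mu\rfloor+3<2r$, that is, $\mu<2r-3$.

For the second claim, note that $r_\al^{-2}<3x_\al$. The intervals $I_\al$ are disjoint and are permuted by integer translations, so $\sum_{n\le\al<n+1}2x_\al\le1$. The total length of the corresponding $J_\al$ is thus at most $\sum6x_\al/(n+3)\le3/(n+3)$.
\end{proof}

\subsection*{Slopes in the excluded intervals}
Here the edges of slope at most $-3$ matter. We control them by applying Lemma \ref{lem.steps} at a second vertex of the polygon of $K$.

\begin{Prop}\label{prop.gap}
Let $\al\ge3$ be an exceptional slope and $s\ge1$ an integer. A semistable sheaf $E$ of rank $r$ and degree $d$ with $0<\mu(E)\le\mu_{\al,s}$ satisfies
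\[
h^0(E)\le\frac{\lambda_\al}{\al+s}\,(d+sr).
\]
\end{Prop}

\begin{proof}
We may assume $H^0(E)\neq0$, and we use the notation of \eqref{evaluation}. Since $\mu_{\al,s}<\mu_{\al,0}$, Proposition \ref{prop.location}(b) with $s=0$ and Proposition \ref{prop.clifford}(a) show that all Harder--Narasimhan slopes of $K$ are at most $-\tau$, where $\tau\coloneqq1/\gamma_\al\in(0,1)$.

Let $\Psi(\ww)\coloneqq\frac{\lambda_\al}{\al+s}\big(d(\ww)+s\,r(\ww)\big)$. As $\lambda_\al>\al+1$ and $s\ge1$, we have $\Psi(\cO)>1$. On the other hand,
\[
\Phi_{\al,s}(\cO)=s\Big(\frac{\Delta_\al}{\al+s}-\frac\al2\Big)<0 .
\]
So there is a constant $a>0$ such that $\Theta\coloneqq\Psi+a\Phi_{\al,s}$ satisfies $\Theta(\cO)=1$. By construction $\Theta(\cO(-s))=0$ and $\Theta(E_\al)=\chi(E_\al)$. Thus $\Theta$ also vanishes on the class $\chi(E_\al)[\cO]-[E_\al]$, which is represented by the point $(-\tau,0)$. It follows that $\Theta=a\Phi_\ell$, where $\ell$ is the affine function with
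\[
\ell(-s)=P(-s)\ge0,\qquad\ell(-\tau)=0 .
\]

Let $N$ be the largest step of $K$ all of whose slopes exceed $-s$. We claim that $\Theta(N)\le0$. Let $A$ be a Harder--Narasimhan factor of $N$, of slope $\nu\in(-s,-\tau]$. If $\nu\ge-1$, then \eqref{euler} gives $\chi(A)/r(A)\le0\le\ell(\nu)$. If $\nu<-1$, then the Bogomolov inequality gives $\chi(A)/r(A)\le P(\nu)$. In that case $P(\nu)\le\ell(\nu)$, because $P$ is convex, $P(-s)=\ell(-s)$ and $P(-1)=0\le\ell(-1)$. The claim follows.

By Lemma \ref{lem.steps} and Proposition \ref{prop.location}(b), we have $\Phi_{\al,s}(F_N)\le0$. We also have $\Psi(K/N)\le0$, since all slopes of $K/N$ are at most $-s$. Therefore
\[
h^0(E)=\Theta(N)+\Theta(F_N)\le\Psi(F_N)=\Psi(K/N)+\Psi(F)\le\Psi(E).\qedhere
\]
\end{proof}

For integral $\al$, the sheaves in the next proof are twisted duals of the syzygy bundles of $\cO(\al+s)$. Their semistability was proved by Flenner \cite{Fle}.

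\begin{Prop}\label{prop.sharp}
For $\al$ and $s$ as in Proposition \ref{prop.gap}, there is a stable sheaf of slope $\mu_{\al,s}$ with $h^0/r\ge\lambda_\al(1+1/R_{\al,s})$.
\end{Prop}

\begin{proof}
Since $H^2(E_\al(s))=0$, we can choose a subspace $W\subset H^0(E_\al(s))$ of dimension $\chi(E_\al(s))$. Define $S$ by the exact sequence
\begin{equation}\label{cokernel}
0\to\cO(-s)\to W^*\otimes E_\al\to S\to0 .
\end{equation}
By \eqref{slopes}, $S$ has rank $R_{\al,s}$ and slope $\mu_{\al,s}$. Moreover
\[
h^0(S)\ge\dim W\cdot\chi(E_\al)=(R_{\al,s}+1)\lambda_\al .
\]
It suffices to show that $S$ is torsion-free and slope-semistable, for then one of its stable factors has the required properties.

Suppose not. By \eqref{cokernel}, $S$ has no zero-dimensional subsheaf. So the last stable factor $T$ of $S$ modulo torsion has slope less than $\mu_{\al,s}$. It is a quotient of $W^*\otimes E_\al$, so $\mu(T)\ge\al$. It is not isomorphic to $E_\al$, because
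\[
\Hom(S,E_\al)=\ker\big(W\to H^0(E_\al(s))\big)=0 .
\]
Hence $\Phi_{\al,s}(T)<0$ by Proposition \ref{prop.location}(b).

Let $U$ be the kernel of $W^*\otimes E_\al\to T$. Clearly $\mu^+(U)\le\al$. The sheaf $U$ is filtered by $\cO(-s)$, a torsion sheaf, and stable sheaves of slope at least $\mu(T)$. So $\mu^-(U)\ge-s$. Applying Proposition \ref{prop.location}(b) to the stable factors of $U$ gives $\Phi_{\al,s}(U)\le0$. Then
\[
0=\Phi_{\al,s}(W^*\otimes E_\al)=\Phi_{\al,s}(U)+\Phi_{\al,s}(T)<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.function}]
Semistable sheaves of slope at most $0$ have $h^0\le r$, so they can be ignored.

For $x$ as in (a), Propositions \ref{prop.location}(c) and \ref{prop.clifford}(b) give $\Lambda(x)\le1+\gamma(x)x=f(x)$. For the reverse inequality, put $d=\lfloor rx\rfloor$. The class $(r,d,\lfloor rf(d/r)\rfloor)$ is stable, and a stable sheaf in it has $h^0\ge\chi$. Now let $r\to\infty$ and use the continuity of $f$.

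For (b), observe that $(\mu_{\al,s}+s)/(\al+s)=1+1/R_{\al,s}$. So Propositions \ref{prop.gap} and \ref{prop.sharp} give the value of $\Lambda(\mu_{\al,s})$. Letting $s\to\infty$ gives $\Lambda(\al)\le\lambda_\al$, and $E_\al$ attains this bound.
\end{proof}

\section{Location of the stable classes}\label{sec.location}

It remains to check the inequalities used above. Fix an exceptional slope $\al\ge3$ and an integer $s\ge0$, and put $t=\al+s\ge3$.

\begin{proof}[Proof of Proposition \ref{prop.location}]
Since $2\Delta_\al=1-r_\al^{-2}$, the definitions \eqref{slopes} become
\begin{equation}\label{explicit}
R_{\al,s}=r_\al^2\Big(\frac{t(t+3)}2+\Delta_\al\Big),\qquad
\mu_{\al,s}-\al=\frac1{r_\al^2}\Big(\frac{t+3}2+\frac{\Delta_\al}t\Big)^{-1}.
\end{equation}
The second expression decreases to $0$ as $t$ grows. It is at most
\[
\frac2{r_\al^2(\al+3)}\le\frac1{3r_\al^2}<x_\al ,
\]
so $\mu_{\al,s}\in I_\al$. The function $\ell_{\al,s}$ has slope $\frac{\al-s+3}2-\frac{\Delta_\al}t$. Combining this with \eqref{linear}, we find
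\begin{equation}\label{difference}
f(x)-\ell_{\al,s}(x)=-\frac1{r_\al^2}+\Big(\frac{t+3}2+\frac{\Delta_\al}t\Big)(x-\al)\qquad\text{for }\al\le x<\al+x_\al .
\end{equation}
This vanishes at $x=\mu_{\al,s}$, which completes the proof of (a).

\smallskip
For (b), let $\ww$ be a stable class of slope $\nu$. We may assume $\ww\ne[E_\al]$. If $\al\le\nu\le\mu_{\al,s}$, then $\nu\in I_\al$, so $\ww$ is not exceptional. Theorem \ref{thm.dlp} gives $\chi(\ww)/r(\ww)\le f(\nu)$, and both assertions follow from \eqref{difference}.

If $-s\le\nu<\al$, put $y=\al-\nu\in(0,t]$. A direct computation gives
\begin{equation}\label{chord}
\frac{\Phi_{\al,s}(\ww)}{r(\ww)}=(t-y)\Big(\frac{\Delta_\al}t-\frac y2\Big)-\Delta(\ww).
\end{equation}
For $y\ge2\Delta_\al/t$, this is non-positive by the Bogomolov inequality. For smaller $y$ we have $0<y<\frac13$, so $\chi(E_\al,\ww)\le0$ by \eqref{euler}. This says that $\Delta(\ww)\ge P(-y)-\Delta_\al$. Substituting in \eqref{chord}, we get
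\[
\frac{\Phi_{\al,s}(\ww)}{r(\ww)}\le-\frac1{r_\al^2}-y\Big(\frac{t-3}2+\frac{\Delta_\al}t\Big)<0 .
\]

\smallskip
For (c), we first note that $\gamma$ is non-decreasing on $[3,\infty)$. Indeed, for $3\le u<u'$ the Lipschitz bound on $\delta$ gives
\[
\frac{\delta(u')}{u'}-\frac{\delta(u)}u\le\frac{\delta(u')-\delta(u)}{u'}\le\frac{u'-u}2 .
\]
Let $\ww$ be as in (c), of slope $\nu$. If $\nu=0$, then $\chi(\ww)\le r(\ww)$ by the Bogomolov inequality. If $0<\nu<3$, then \eqref{euler} gives $\chi(\ww)-3d(\ww)=\chi(\cO(3),\ww)\le0$. Since $d(\ww)<3r(\ww)$, it follows that
\[
\chi(\ww)<r(\ww)+\tfrac83\,d(\ww)\le r(\ww)+\gamma(x)d(\ww).
\]
If $\nu\ge3$ and $\ww$ is not exceptional, then $\chi(\ww)\le r(\ww)+\gamma(\nu)d(\ww)$ by Theorem \ref{thm.dlp}, and $\gamma(\nu)\le\gamma(x)$. The remaining case is $\ww=[E_\beta]$ with $3\le\beta<x$. As $x\notin J_\beta$, we have $x\ge\mu_{\beta,0}$. By (a), $\gamma_\beta=\gamma(\mu_{\beta,0})\le\gamma(x)$. This is the required inequality, since $\chi(\ww)=r(\ww)+\gamma_\beta d(\ww)$.
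\end{proof}

\begin{Rem}\label{rem.gaps}
We justify the two statements made after Theorem \ref{thm.function}. The point $\mu_{\al,0}$ lies in $I_\al\setminus J_\al$, so part (a) of that theorem gives
\[
\Lambda(\mu_{\al,0})=\ell_{\al,0}(\mu_{\al,0})=\lambda_\al+\frac{\lambda_\al-1}{R_{\al,0}} .
\]
By \eqref{explicit} we have $R_{\al,s+1}\ge r_\al^2P(t)\ge r_\al^2\lambda_\al$. Hence, for every $s\ge0$,
\[
\Lambda(\mu_{\al,s})-\Lambda(\mu_{\al,s+1})\le\frac{\lambda_\al r_\al^2(t+2)}{R_{\al,s}R_{\al,s+1}}\le\frac{2(t+2)}{r_\al^2\,t(t+3)}<\frac2{r_\al^2\al} .
\]

Now let $s\ge3$, so that $P(-s)>0$. The point $\Pi(S)$ of the sheaf \eqref{cokernel} lies on the graph of $\ell_{\al,s}$. Proposition \ref{prop.location}(a) then gives
\[
f(\mu_{\al,s})=\frac{\chi(S)}{R_{\al,s}}=\Lambda(\mu_{\al,s})-\frac{P(-s)}{R_{\al,s}} .
\]
Let $\vv$ be the class of the stable sheaf in Proposition \ref{prop.sharp}. An admissible class of slope at most $\al$ has $\chi/r\le\lambda_\al$, by Proposition \ref{prop.location}(b) with $s=0$. An admissible class of larger slope has $\chi/r\le f(\mu_{\al,s})$, by Theorem \ref{thm.dlp} and \eqref{lipschitz}. Both bounds are less than $\Lambda(\mu_{\al,s})=h(\vv)/r(\vv)$. Thus $h(\vv)>\chi^+(\vv)$.
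\end{Rem}

\end{document}
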